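\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{question}{Question}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\G{\mathbb{G}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}

\title{Superrigidity for Toric and Hyperplane Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a torsion-free group with no subgroup $\Z^{k+1}$ and no non-trivial abelian normal subgroup.
We prove that every surjection onto $\Gamma$ from the fundamental group of the complement of a toric arrangement factors through a toric arrangement of dimension at most $4k$.
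The bound is sharp for every $k$.
It is a special case of a theorem for arbitrary target groups, which also covers real hyperplane and elliptic arrangements and, with a larger constant, all complex ones.
\end{abstract}

\maketitle

\section*{Introduction}
Let $M$ be the complement of finitely many hypertori in a complex torus.
The poset of layers determines the rational cohomology algebra of $M$ (see \cite{CDDMP}), but Pagaria showed that it does not determine the integral one \cite{Pagaria}.
His proof rests on five planes in the first resonance variety of a two-dimensional arrangement.
These planes come from five maps to $\PP^1\setminus\{0,1,\infty\}$, that is, from free quotients of $\pi_1(M)$.
Many other invariants also amount to information on the quotients of $\pi_1(M)$: characteristic varieties, quadratic relations in cohomology, finite coverings.
Presentations of the group are available (see for instance \cite{dAntonio-Delucchi}), but they say little about its quotients.
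Already for hyperplane arrangements the group is not combinatorial \cite{Rybnikov}.

The best understood quotients are the free ones.
For hyperplane arrangements they are related to pencils of hypersurfaces and to multinets (see \cite{Arapura} and \cite{Falk-Yuzvinsky}).
Using the Gauss map of such a pencil, Pereira and Yuzvinsky proved that the components of the first resonance variety are supported on subarrangements of rank at most five \cite{Pereira-Yuzvinsky}.
For pure braid groups, of the plane and of other surfaces, the homomorphisms to free groups and to torsion-free hyperbolic groups were studied in \cite{CFR}, \cite{Chen} and \cite{Chen-Salter}.
There, commutation relations force a homomorphism with non-cyclic image to forget almost all the strands.
Each of these results is restricted to a special class of target groups.

\medskip

In Section~\ref{sect:real} we show that a rigidity of this kind holds for \emph{every} toric arrangement and \emph{every} target group.
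Suppose that the abelian subgroups of $\Gamma$ have length at most $k$; for a torsion-free group this means rank at most $k$.
Suppose also that $\Gamma$ has no non-trivial abelian normal subgroup.
Then any surjection $\pi_1(M)\to\Gamma$ factors through an arrangement in a quotient torus of dimension at most $4k$ (Theorem~\ref{thm:factor}).
The bound depends neither on the dimension of $M$ nor on the number of hypertori, and $\Gamma$ need not be linear or geometric in any sense.
This follows from an inequality valid with no hypothesis on $\Gamma$ (Theorem~\ref{thm:main}).
The same proof applies to complexified real hyperplane arrangements and to elliptic arrangements defined by integer matrices.
It consists of a descent along the poset of layers, which stops in codimension at most $2k$, followed by the Sylvester--Gallai theorem of Hansen, Bonnice and Edelstein.

In Section~\ref{sect:complex} we treat arbitrary complex arrangements, with $10k$ in place of $4k$ (Theorem~\ref{thm:complex}).
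In Section~\ref{sect:examples} we show that $4k$ is attained for all $k$.
We then give applications to maps into aspherical spaces, to hyperbolic and finite quotients, and to the cohomology algebra over any field.

We have not been able to determine the optimal constant in the complex case.
\begin{question}
Does the bound $4k$ hold for all complex hyperplane arrangements?
\end{question}

\section{Definitions}
Let $\G$ be $\C$, $\C^*$ or an elliptic curve.
Let $T=\G^d$, written additively, and let $V=\C^d$ be its universal covering.

\begin{definition}
A \textit{hypertorus} is a coset of a connected algebraic subgroup of $T$ of codimension one.
An \textit{arrangement} $\A$ is a finite set of hypertori, and $M(\A)$ is the complement of their union.
\end{definition}

The three choices of $\G$ give affine hyperplane, toric and elliptic arrangements.
We do not assume centrality.
The tangent space of a hypertorus $H$ is the kernel of a linear form $\ell_H\in V^*$.
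The \textit{rank} $\rk\A$ is the dimension of the span of these forms.
We call $\A$ \textit{real} if the forms can be chosen with real coefficients in some basis of $V$.
Characters are integer vectors, so \emph{every toric arrangement is real}.

The \textit{layers} are the connected components of the intersections of hypertori of $\A$, including $T$ itself.
A layer $Y$ \textit{covers} $X$ if $Y\subset X$ has codimension one in $X$.
Let $F_X\subseteq V^*$ be the span of the forms $\ell_H$ with $H\supseteq X$; its dimension is $\codim X$.
We say that $H$ is \textit{transversal} to $X$ if $\ell_H\notin F_X$.
A transversal hypertorus meets $X$, and any other hypertorus either contains $X$ or is disjoint from it.
We write $X^\circ$ for the complement in $X$ of the transversal hypertori.
The forms of the transversal hypertori define a finite set of points
\[\A/X\subset\PP(V^*/F_X).\]
Its rank, that is, the dimension of the vector space it spans, is $\rk\A-\codim X$.

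An \textit{independent flat} of a finite set of points in a projective space is a linearly independent subset whose span contains no further point of the set.

\begin{thm}[\cite{Hansen}, \cite{Bonnice-Edelstein}]\label{thm:hansen}
A finite subset of rank greater than $2k$ of a real projective space has an independent flat with $k+1$ points.
\end{thm}

Set $M=M(\A)$ and $\pi=\pi_1(M)$.
A \textit{meridian} of $H$ is the class of a small positive circle around $H$, joined to the base point by any path.
The meridians of $H$ form a conjugacy class.
All the meridians together generate
\[K=\ker(\pi\to\pi_1(T)).\]
We denote by $K_X$ the subgroup generated by the meridians of the hypertori transversal to $X$.
It is normal in $\pi$, and $K_T=K$.

\begin{definition}
A \textit{local subgroup} of a layer $X$ is the image in $\pi$, along some path, of $\pi_1(U\cap M)$, where $U$ is a small ball centred at a point of $X^\circ$.
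Let $Y\subseteq X$ be a layer.
A local subgroup $L'$ of $Y$ \textit{extends} a local subgroup $L$ of $X$ if they are obtained from balls $U'\supseteq U$ and from the same path.
\end{definition}

Local subgroups are contained in $K$. We will use two of their properties.

First, let $\gamma$ be a path in $X^\circ$, and let $v\in V$ be small with $\ell_H(v)\neq0$ for all $H\supseteq X$.
Then $\gamma+v$ is a path in $M$, and translation along $\gamma$ identifies the sets $U\cap M$ around its points.
Hence all the local subgroups of $X$ are conjugate.
If $\gamma$ is a loop based at $x$, then $\gamma+v$ commutes with the local subgroup at $x$, both being based at $x+v$.

Second, if $L'$ extends $L$, then
\begin{equation}\label{eq:nested}
L\subseteq L'\subseteq L'K_Y\subseteq LK_X.
\end{equation}
Indeed, $K_Y\subseteq K_X$.
Moreover, after the hypertori transversal to $X$ are put back into $U'\cap M$, the inclusion of $U\cap M$ becomes a homotopy equivalence. This gives $L'\subseteq LK_X$.

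For $\B\subseteq\A$, let $T_\B$ be the largest connected subgroup of $T$ whose translations preserve each $H\in\B$.
The quotient $\overline M(\B)=M(\B)/T_\B$ is the complement of an arrangement in $T/T_\B$, and it has dimension $\rk\B$.

\begin{definition}
A homomorphism defined on $\pi$ \textit{factors in dimension $r$} if it factors through $\pi\to\pi_1(\overline M(\B))$ for some $\B\subseteq\A$ with $\rk\B\leq r$.
\end{definition}

We measure the target group in two ways.
We write $C(\,\cdot\,)$ for centralizers and $Z(\,\cdot\,)$ for centres.
The \textit{length} of an abelian group $\Z^s\times F$, with $F$ finite, is $s$ plus the number of prime factors of $|F|$, counted with multiplicity.

\begin{definition}
For a group $\Gamma$, let $a(\Gamma)$ be the supremum of the lengths of its finitely generated abelian subgroups.
Let $c(\Gamma)$ be the supremum of the integers $m$ for which there are pairwise commuting elements $w_1,\dots,w_m$ with
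\[\Gamma\supsetneq C(w_1)\supsetneq C(w_1,w_2)\supsetneq\dots\supsetneq C(w_1,\dots,w_m).\]
\end{definition}
Neither number increases on passing to a subgroup.

\section{Real arrangements}\label{sect:real}
Let $\varphi\colon\pi\to\Gamma$ be a surjective homomorphism, and set
\[\Gamma_0=\varphi(K),\qquad Z=Z(\Gamma_0),\qquad k=\min\{c(\Gamma_0),\,a(\Gamma_0/Z)\}.\]
The quotient $\Gamma/\Gamma_0$ is abelian, and it is trivial for hyperplane arrangements.
We may assume that $k$ is finite.
The \textit{support} of $\varphi$ is the set of hypertori whose meridians are not mapped into $Z$.

\begin{thm}\label{thm:main}
If $\A$ is real, the support of $\varphi$ has rank at most $4k$.
\end{thm}

\begin{thm}\label{thm:factor}
If $\A$ is real, there is a metabelian normal subgroup $N\subseteq\Gamma$ such that $\pi\to\Gamma/N$ factors in dimension $4k$.
In particular, if $\Gamma$ has no non-trivial abelian normal subgroup, then $\varphi$ factors in dimension $4\min\{c(\Gamma),a(\Gamma)\}$.
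\end{thm}

The proofs use four lemmas and a proposition, none of which requires $\A$ to be real.
The first two lemmas concern only the group $\pi$.

\begin{lemma}\label{lemma:fibration}
Let $X$ be a layer.
\begin{enumerate}
\item If $z$ is a meridian of a hypertorus transversal to $X$, then $K=K_X\cdot C_K(z)$.
\item Let $L$ be a local subgroup of $X$. There are finitely many local subgroups $L_1,\dots,L_s$ of layers covering $X$, all extending $L$, such that
\[K_X\subseteq\langle C_\pi(L),L_1,\dots,L_s\rangle.\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that some hypertorus is transversal to $X$.
The layer $X$ is a coset of a group isogenous to a power of $\G$.
The tangent directions of the one-dimensional algebraic subgroups of this group are Zariski dense.
So we can choose a connected one-dimensional algebraic subgroup $Q$ which is parallel to $X$ and to no transversal hypertorus.

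Let $q\colon T\to T/Q$ be the projection.
The non-transversal hypertori are unions of fibres, and each transversal one is a finite unramified covering of $T/Q$.
Remove from $T/Q$ the images of the former and of the pairwise intersections of the latter.
Over the remaining Zariski open set $B$, the map $q$ restricts to a locally trivial fibration $M_B\to B$, where $M_B=M\cap q^{-1}(B)$.
Its fibre is a punctured copy of $Q$.

Since $\pi_1(M_B)\to\pi$ is onto, the image $P\subseteq\pi$ of the fundamental group of the fibre is normal.
Since $\pi_1(Q)\to\pi_1(T)$ is injective, $P\cap K$ is generated by loops around the punctures.
These loops are meridians of transversal hypertori, and every transversal hypertorus occurs.
As $P\cap K$ is normal in $\pi$, we obtain
\[P\cap K=K_X.\]

We prove (1).
Up to conjugation, $z$ is a circle $h+e^{i\theta}v$ in a fibre, where $h\in H$ is a puncture and $v$ is a small vector tangent to $Q$.
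Represent an element $g\in K$ by a loop in $M_B$.
Its projection is null-homotopic in $T/Q$, so it lifts to a null-homotopic loop $\sigma$ in $H$ based at $h$.
This loop lies over $B$, hence it meets no other hypertorus.
For small $v$ the torus $\sigma+e^{i\theta}v$ lies in $M$.
Thus the class $g'$ of $\sigma+v$ belongs to $C_K(z)$.
The loops $g$ and $g'$ have the same projection to $B$, so $gg'^{-1}\in P\cap K=K_X$.

We prove (2).
A general coset $Q'\subseteq X$ of $Q$ avoids the layers of codimension at least two in $X$.
So it meets the transversal hypertori at points $y_j\in Y_j^\circ$, for $j=1,\dots,s$, where each $Y_j$ covers $X$.
Choose small disjoint balls $U_j$ centred at the points $y_j$, and smaller open discs $\Delta_j\subset Q'$ around them.
Set $\Sigma=Q'\setminus\bigcup_j\Delta_j\subseteq X^\circ$.
Fix a point $x\in\Sigma$, finitely many loops generating $\pi_1(\Sigma,x)$, and paths $\gamma_j$ in $\Sigma$ from $x$ to $\partial\Delta_j$.

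For a small general $v\in V$, the coset $Q'+v$ lies over $B$ and all its punctures lie in the discs $\Delta_j+v$.
Up to conjugation, $L$ is the local subgroup at $x$, based at $x+v$.
By van Kampen's theorem, $P$ is generated by $\pi_1(\Sigma+v)$ and by the fundamental groups of the punctured discs, attached along the paths $\gamma_j+v$.
The first group centralizes $L$.
The group of the $j$-th disc lies in the local subgroup $L_j$ given by $U_j$ and $\gamma_j+v$.
Translation along $\gamma_j$ shows that $L_j$ extends $L$.
\end{proof}

\begin{lemma}\label{lemma:product}
Let $L$ be a local subgroup of a layer $X$, and suppose that $\A/X$ has an independent flat with $m$ points.
Then there are $z_i\in N_i\subseteq L_i$, for $i=1,\dots,m$, with the following properties:
\begin{enumerate}
\item $L_i$ is a local subgroup of a layer covering $X$, and it extends $L$;
\item $z_i$ is a meridian of a hypertorus transversal to $X$;
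\item the $N_i$ are pairwise commuting subgroups, and $L_i=N_i\cdot C_{L_i}(z_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H_1,\dots,H_m$ represent the points of the flat.
Their forms are independent modulo $F_X$, so $X\cap H_1\cap\dots\cap H_m$ is not empty.
Let $W$ be one of its components.
Around a point of $W^\circ$ choose linear coordinates $(u,x_1,\dots,x_m,y)$, where $u$ and $y$ are vectors, such that $X=\{u=0\}$ and $H_i=\{x_i=0\}$.
Scale them so that the chart contains the polydisc of radius $3$. From now on set $y=0$.

Since the flat is independent, a hypertorus containing $W$ either contains $X$ or has equation $x_i=\alpha(u)$ for some $i$ and some linear form $\alpha$.
Let $I_i$ be the finite set of forms $\alpha$ that occur for the index $i$.
Fix a small $\varepsilon>0$ and a general $u_0$ of much smaller norm, and take $(u_0,1,\dots,1)$ as base point.
Up to conjugation, $L$ is the local subgroup at $(0,1,\dots,1)\in X^\circ$.
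Consider
\[\Omega_i=M\cap\{\|u\|<\varepsilon,\ |x_i|<2,\ x_j=1\text{ for }j\neq i\}.\]
This is the part in $M$ of a convex slice transverse to the layer $\{u=0,\,x_i=0\}$, and the slice meets only the hypertori containing that layer.
Hence the image $L_i$ of $\pi_1(\Omega_i)$ satisfies (1).

Let $N_i$ be the image of the fundamental group of the punctured disc $\Omega_i\cap\{u=u_0\}$, and let $z_i\in N_i$ be a loop around the puncture $x_i=0$.
The product of the $m$ punctured discs is contained in $M\cap\{u=u_0\}$.
Therefore the groups $N_i$ commute pairwise.

Finally, restrict to those $u$ that avoid the hypertori containing $X$ and at which the forms in $I_i$ take distinct values.
This removes a proper analytic subset from $\Omega_i$, and what remains is fibred over the space of such $u$ with fibre the punctured disc.
Every loop in the base lifts to a loop on which $x_i$ is a small non-zero constant.
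Joined to the base point by the same path as $z_i$, such a lift commutes with $z_i$.
This proves (3).
\end{proof}

Next we get rid of the hypertori outside the support.

\begin{lemma}\label{lemma:reduction}
Let $\B$ be the support of $\varphi$.
There is a surjection $\varphi'\colon\pi_1(M(\B))\to\Gamma'$ whose support is the whole of $\B$ and whose invariant $k'$ is at most $k$.
\end{lemma}

\begin{proof}
The group $K$ is the fundamental group of the preimage of $M$ in $V$, which is the complement of a locally finite set of hyperplanes.
Its abelianization is free, with one meridian for each of these hyperplanes as a basis.
Two meridians of the same hyperplane are conjugate in $K$.
So there is a homomorphism $\tau\colon K\to Z$ which is trivial on the meridians of $\B$ and agrees with $\varphi$ on all the other meridians.

The formula $\psi(h)=\varphi(h)\tau(h)^{-1}$ defines a homomorphism $K\to\Gamma_0$.
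It satisfies $\psi(ghg^{-1})=\varphi(g)\psi(h)\varphi(g)^{-1}$ for $g\in\pi$, as one checks on meridians.
Thus $\ker\psi$ is normal in $\pi$.
It contains the meridians of $\A\setminus\B$, so $\Gamma'=\pi/\ker\psi$ is a quotient of $\pi_1(M(\B))$, with $\Gamma'_0\simeq\psi(K)\subseteq\Gamma_0$.

Since $\psi(K)Z=\Gamma_0$, the centre of $\psi(K)$ is $\psi(K)\cap Z$.
Hence no meridian of $\B$ is central in $\Gamma_0'$, and $\Gamma'_0/Z(\Gamma'_0)\simeq\Gamma_0/Z$.
Also $c(\Gamma'_0)\leq c(\Gamma_0)$, so $k'\leq k$.
\end{proof}

Let $z$ be a meridian and let $D\subseteq K$ be a subgroup containing it.
We call $z$ \textit{quasi-central} in $D$ if $\varphi(z)^e$ commutes with $\varphi(D)$ for some admissible exponent $e$.
If $\varphi(z)$ has infinite order in $\Gamma_0/Z$, all the positive integers are admissible.
Otherwise only $e=1$ is admissible.
In both cases, a meridian of a hypertorus in the support is not quasi-central in $K$.

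\begin{lemma}\label{lemma:chain}
Let $D_1\subseteq\dots\subseteq D_{m+1}$ be subgroups of $K$.
Suppose that for each $i\leq m$ some meridian $z_i\in D_i$ is quasi-central in $D_i$ but not in $D_{i+1}$.
Then $m\leq k$.
\end{lemma}

\begin{proof}
Let $w_i$ be an admissible power of $\varphi(z_i)$ commuting with $\varphi(D_i)$.
The elements $w_i$ commute pairwise.
The group $\varphi(D_{i+1})$ centralizes $w_{i+1},\dots,w_m$, but it does not centralize $w_i$.
So the sequence $w_m,\dots,w_1$ shows that $m\leq c(\Gamma_0)$.

Let $A_i\subseteq\Gamma_0/Z$ be the abelian group generated by $w_i,\dots,w_m$, with $A_{m+1}$ trivial.
Every lift to $\Gamma_0$ of an element of $A_{i+1}$ commutes with $\varphi(D_{i+1})$.
If $w_i$ has finite order modulo $Z$, it is therefore a torsion element of $A_i$ outside $A_{i+1}$.
If it has infinite order, all its positive powers are admissible, so none of them lies in $A_{i+1}$.
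In either case the length of $A_i$ exceeds that of $A_{i+1}$.
Thus $m\leq a(\Gamma_0/Z)$.
\end{proof}

The following descent is the main step.

\begin{prop}\label{prop:descent}
Suppose that the support of $\varphi$ is the whole of $\A$.
Then there is a layer $X$ with $\codim X\leq2k$ such that $\A/X$ has no independent flat with $k+1$ points.
\end{prop}

\begin{proof}
We construct layers $T=X_0\supset X_1\supset\cdots$, with $\codim X_t\leq 2t$, and local subgroups $G_t$ of $X_t$, starting from the trivial group $G_0$.
We write $\widehat G_t=G_tK_{X_t}$.

Suppose that $X_t$ and $G_t$ are given.
We look for a layer $Y$ covering $X_t$, a local subgroup $L$ of $Y$ extending $G_t$, and a meridian $z\in L$ of a hypertorus transversal to $X_t$, such that $z$ is quasi-central in $L$.
If there is no such triple, we stop.
Otherwise we choose one and distinguish two cases.

\smallskip
\textit{Case 1.}
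Some layer $Y'$ covering $Y$ has a local subgroup $L'$, extending $L$, in which $z$ is not quasi-central.
We set $X_{t+1}=Y'$ and $G_{t+1}=L'$, and we record the pair
\[L\subseteq G_{t+1}.\]

\textit{Case 2.}
There is no such $L'$.
We set $X_{t+1}=Y$ and $G_{t+1}=L$.
Apply Lemma~\ref{lemma:fibration}(2) to $Y$ and $L$.
The meridian $z$ is quasi-central in $L$ and in each of the finitely many groups $L_j$, and it commutes with $C_\pi(L)$.
Taking a common multiple of the exponents, we see that $z$ is quasi-central in $LK_Y=\widehat G_{t+1}$.
It is not quasi-central in $\widehat G_t$: this group contains $K_{X_t}$, so otherwise Lemma~\ref{lemma:fibration}(1) would make $z$ quasi-central in $K$.
We record the pair
\[\widehat G_{t+1}\subseteq\widehat G_t.\]

In both cases $z$ is quasi-central in the smaller group of the recorded pair and not in the larger one.
By \eqref{eq:nested}, after $t$ steps we have a chain
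\[G_0\subseteq G_1\subseteq\dots\subseteq G_t\subseteq\widehat G_t\subseteq\dots\subseteq\widehat G_1\subseteq\widehat G_0=K.\]
Each recorded pair lies between two consecutive terms of this chain, and different steps use different positions.
Hence the smaller groups of the $t$ pairs, listed in increasing order and followed by $K$, satisfy the hypothesis of Lemma~\ref{lemma:chain}.
So $t\leq k$, and the construction stops at a layer $X=X_t$ of codimension at most $2k$.

Suppose that $\A/X$ has an independent flat with $m$ points.
Apply Lemma~\ref{lemma:product} to $G_t$, obtaining $z_i\in N_i\subseteq L_i$.
Since the construction has stopped, $z_i$ is not quasi-central in $L_i$.
Since $L_i=N_i\cdot C_{L_i}(z_i)$, it is not quasi-central in $N_i$ either.
Set
\[D_i=\langle N_1,\dots,N_{i-1},z_i\rangle\quad\text{for }i\leq m,\qquad D_{m+1}=K.\]
These groups form an increasing chain, $z_i$ is central in $D_i$, and $N_i\subseteq D_{i+1}$.
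Lemma~\ref{lemma:chain} gives $m\leq k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lemma:reduction} we may assume that the support is $\A$.
Let $X$ be the layer given by Proposition~\ref{prop:descent}.
The set $\A/X$ lies in a real projective space, so it has rank at most $2k$ by Theorem~\ref{thm:hansen}.
Therefore
\[\rk\A=\codim X+\rk(\A/X)\leq4k.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Let $\B$ be the support.
The subgroup $Z$ is normal in $\Gamma$, and $\pi\to\Gamma/Z$ factors through $\pi_1(M(\B))$.
The map $M(\B)\to\overline M(\B)$ is a principal $T_\B$-bundle.
On fundamental groups it is onto, and its kernel, the image of $\pi_1(T_\B)$, is central.
Let $N/Z$ be the image of this kernel in $\Gamma/Z$.
Then $N$ is normal and metabelian, and $\pi\to\Gamma/N$ factors through $\pi_1(\overline M(\B))$.
By Theorem~\ref{thm:main} we have $\rk\B\leq4k$.

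If $\Gamma$ has no non-trivial abelian normal subgroup, then $Z$ is trivial.
It follows that $N$ is central, hence trivial, and that $k\leq\min\{c(\Gamma),a(\Gamma)\}$.
\end{proof}

\section{Complex arrangements}\label{sect:complex}

\begin{thm}\label{thm:complex}
Theorems~\ref{thm:main} and~\ref{thm:factor} hold for every arrangement if the constant $4$ is replaced by $10$.
For $k=1$ it can be replaced by $5$.
\end{thm}

We only need a substitute for Theorem~\ref{thm:hansen}.
Kelly proved that a finite subset of rank at least four of a complex projective space has an independent flat with two points \cite{Kelly}.
Geelen and Kroeker proved that rank $4^{k}$ forces one with $k+1$ points \cite{Geelen-Kroeker}.
We need a linear bound, so we include a proof of the following auxiliary lemma.
The use of isotropic position (see \cite{Barthe}) in Sylvester--Gallai problems is borrowed from work such as \cite{Dvir-Hu}.

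\begin{lemma}\label{lemma:complex}
Let $E$ be a finite set of pairwise non-proportional non-zero vectors spanning a complex vector space $U$ of dimension $r>8k$.
Then $E$ has an independent flat with $k+1$ points.
\end{lemma}

\begin{proof}
We use the following standard fact.
Suppose that $n$ lines in $\C^\rho$ are given, possibly with repetitions, and that each subspace of dimension $j$ contains at most $jn/\rho$ of them.
Then for every $\varepsilon>0$ there is a Hermitian product for which the orthogonal projections $P_i$ onto the lines satisfy $\frac{\rho}{n}\sum_iP_i\leq(1+\varepsilon)\operatorname{Id}$.
Indeed, the configuration is semistable \cite[Chapter 4]{MFK}, so the closure of its orbit contains a zero of the moment map \cite{Kempf-Ness}.
Fix $\varepsilon$ with $r>8(1+\varepsilon)k$.

Choose a filtration $0=U_0\subset U_1\subset\dots\subset U_h=U$, where each $U_j$ in turn maximizes the ratio
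\[|E\cap(U_j\setminus U_{j-1})|\,/\dim(U_j/U_{j-1}).\]
These ratios do not increase with $j$.
For $x\in E\cap(U_j\setminus U_{j-1})$, let the weight $w_x$ be the inverse of the $j$-th ratio.
Then $w_x$ is non-decreasing in $j$, and $\sum_xw_x=r$.
The fact above applies to each quotient $U_j/U_{j-1}$.
Let $\overline U$ be the orthogonal sum of these quotients, and let $\bar x\in U_j/U_{j-1}$ be the normalized class of $x$.
For every unit vector $\xi\in\overline U$ we have
\begin{equation}\label{eq:isotropic}
\sum_{x\in E}w_x|\langle\bar x,\xi\rangle|^2\leq1+\varepsilon.
\end{equation}

Call $S\subseteq E$ \textit{good} if it is an independent flat and the vectors $\bar s$, for $s\in S$, are independent.
Fix a good set $S$, and let $p$ be the orthogonal projection of $\overline U$ whose kernel is spanned by these vectors.
For $y\in E\setminus S$, the \textit{level} of $y$ is the least $j$ such that $y$ is congruent modulo $\langle S\rangle$ to a vector of $U_j$.
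Apply $p$ to the class of that vector in $U_j/U_{j-1}$, and call $\hat y$ the normalized result.
The result is non-zero by minimality of $j$.
It is independent of the chosen vector, because $\langle S\rangle\cap U_j$ is spanned by $S\cap U_j$.
Set $t_{xy}=|\langle\hat x,\hat y\rangle|^2$.

Let $E_S$ be the set of $x\notin S$ such that $S\cup\{x\}$ is good.
The level of such an $x$ is its original index $j$, and $\hat x$ is proportional to $p(\bar x)$.
Put $g_x=w_x\|p(\bar x)\|^2$ for $x\in E_S$, and $g_x=0$ otherwise.
Define $\mu(S)=\sum_xg_x$, so that $\mu(\emptyset)=r$.
Applying \eqref{eq:isotropic} to $\xi=\hat y$ and summing with the weights $w_y$, we obtain
\begin{equation}\label{eq:budget}
\sum_{x,y\in E\setminus S}g_xw_yt_{xy}\leq(1+\varepsilon)r.
\end{equation}

Consider three vectors of $E\setminus S$ which give three distinct collinear points of $\PP(U/\langle S\rangle)$.
We claim that
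\begin{equation}\label{eq:triple}
\sum_{x\neq y}g_xg_y\leq4\sum_{x\neq y}g_xw_yt_{xy},
\end{equation}
where the sums run over the ordered pairs of the triple.
We may assume that at least two of the vectors lie in $E_S$.

Suppose first that the three levels are equal.
Then the three vectors $\hat x$ are linearly dependent, so the sum of the projections onto them has trace $3$ and rank at most $2$.
Its square has trace at least $9/2$.
Hence the three numbers $t_{xy}$ add up to at least $3/4$.
The vectors of the triple that lie in $E_S$ have a common weight $w$, and any other has weight at least $w$.
Writing $g_x=b_xw$ with $0\leq b_x\leq1$, it suffices to prove
\[\sum_{x\neq y}b_xb_y\leq4\sum_{x\neq y}b_xt_{xy}.\]
Both sides are affine in each $b_x$, so we may take $b_x\in\{0,1\}$.
With two or three ones, the left side is $2$ or $6$, and the right side is at least $3$ or $6$ respectively.

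If the levels are not all equal, the linear relation shows that two vectors $x,y$ have the same level, that $t_{xy}=1$, and that the third vector $z$ has lower level.
Then $g_z\leq\min\{w_x,w_y\}$.
So the left side of \eqref{eq:triple} is at most $3(g_xw_y+g_yw_x)$.
This proves the claim.

Call two distinct vectors $x,y\in E_S$ \textit{blocked} if the line that they span in $\PP(U/\langle S\rangle)$ contains a third point coming from $E$.
If they are not blocked, then $S\cup\{x,y\}$ is an independent flat, and $y$ contributes $g_y(1-t_{xy})$ to $\mu(S\cup\{x\})$.
Counting the pairs $x=y$ as not blocked, we get
\[\sum_{x\in E_S}g_x\bigl(\mu(S)-\mu(S\cup\{x\})\bigr)\leq\sum_{\text{not blocked}}g_xg_yt_{xy}+\sum_{\text{blocked}}g_xg_y.\]
On each line with $n\geq3$ points choose one vector of $E$ over each point.
A vector of $E_S$ is the only one over its point, so it is always chosen.
Add \eqref{eq:triple} over all the triples on the line and divide by $n-2$.
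Different lines involve different pairs, so by \eqref{eq:budget} the right side above is at most $4(1+\varepsilon)r$.

Thus, if $\mu(S)^2>8(1+\varepsilon)r$, some $x\in E_S$ satisfies
\[\mu(S\cup\{x\})\geq\mu(S)-\frac{4(1+\varepsilon)r}{\mu(S)},\]
and hence $\mu(S\cup\{x\})^2\geq\mu(S)^2-8(1+\varepsilon)r$.
Since $\mu(\emptyset)^2=r^2>8(1+\varepsilon)rk$, we can perform this step $k$ times.
We reach a good set $S$ with $k$ elements and $\mu(S)>0$.
Adding any element of $E_S$ gives the required flat.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
Reality was used only to bound the rank of $\A/X$ in the proof of Theorem~\ref{thm:main}.
By Lemma~\ref{lemma:complex} this rank is at most $8k$.
For $k=1$ it is at most $3$, by Kelly's theorem.
Since $\codim X\leq 2k$, the result follows.
\end{proof}

\section{Examples and applications}\label{sect:examples}
The subgroup $N$ cannot be omitted from Theorem~\ref{thm:factor}.
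Indeed, every toric arrangement admits a homomorphism $\pi\to\Z$ sending all the meridians to $1$.
The constant cannot be improved either.

\begin{prop}\label{prop:sharp}
Let $F_2$ be the free group on two generators.
For every $k\geq1$ there are a central toric arrangement and a surjection $\pi\to(F_2)^k$ which does not factor in dimension $4k-1$.
The group $(F_2)^k$ has no non-trivial abelian normal subgroup, and $a((F_2)^k)=k$.
\end{prop}

\begin{proof}
Consider the twelve hypertori $x_i=x_j^{\pm1}$ in $(\C^*)^4$, and put $u_i=x_i+x_i^{-1}$.
Then $u_i-u_j=(x_i-x_j)(x_ix_j-1)/(x_ix_j)$.
The cross-ratio $f$ satisfies
\[f=\frac{(u_1-u_2)(u_3-u_4)}{(u_1-u_3)(u_2-u_4)},\qquad 1-f=\frac{(u_1-u_4)(u_2-u_3)}{(u_1-u_3)(u_2-u_4)}.\]
So $f$ maps the complement to $\PP^1\setminus\{0,1,\infty\}$, and it sends every meridian to a loop around a puncture.

Near a general point of $\{x_1=x_2=x_3\}$ the $u_i$ are coordinates.
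Fix $u_2,u_3,u_4$, and let $u_1$ vary in a small disc containing $u_2$ and $u_3$.
The function $f$ maps this disc bijectively onto a disc containing $0$ and $\infty$ but not $1$.
Hence $f$ induces a surjection onto $F_2$.

The product of $k$ copies of this arrangement has rank $4k$, and it gives a surjection onto $(F_2)^k$ which kills no meridian.
So the surjection factors through $\pi_1(\overline M(\B))$ only for $\B=\A$.
The last assertion holds because abelian subgroups of $F_2$ are cyclic, and the non-trivial ones are not normal.
\end{proof}

We state the applications for real arrangements, and so in particular for all toric arrangements.
In general the constant $4$ has to be replaced as in Theorem~\ref{thm:complex}.

\begin{cor}
Let $\A$ be real.
\begin{enumerate}
\item Let $f\colon M\to Y$ be a continuous map to an aspherical CW complex of dimension $n$, and suppose that $f_*\pi$ has no non-trivial abelian normal subgroup.
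Then $f$ is homotopic to a composition $M\to\overline M(\B)\to Y$ with $\dim_\C\overline M(\B)\leq4n$.
\item A homomorphism from $\pi$ to a torsion-free hyperbolic group either has cyclic image or factors in dimension $4$.
\item A surjection from $\pi$ onto a finite group $\Gamma$ with no non-trivial abelian normal subgroup factors in dimension $4\log_2|\Gamma|$.
\end{enumerate}
\end{cor}

\begin{proof}
We apply Theorem~\ref{thm:factor} to the image $\Gamma$.
In (1) it has cohomological dimension at most $n$, so it is torsion-free and $a(\Gamma)\leq n$.
Maps to $Y$ are determined up to homotopy by their effect on fundamental groups, and every homomorphism is induced by a map.
In (2) we have $a(\Gamma)\leq1$, and a subgroup of a torsion-free hyperbolic group which has a non-trivial abelian normal subgroup is cyclic.
In (3) we have $a(\Gamma)\leq\log_2|\Gamma|$.
\end{proof}

Theorem~\ref{thm:main} also applies to solvable targets, and there it gives information on cohomology.
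A class in $H^1(M;\Bbbk)$ \textit{has a pole} along $H$ if it does not vanish on the meridians of $H$.

\begin{cor}
Let $\A$ be real and let $\Bbbk$ be any field.
\begin{enumerate}
\item Let $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g\in H^1(M;\Bbbk)$ be linearly independent modulo $H^1(T;\Bbbk)$, and suppose that $\sum_i\alpha_i\beta_i=0$.
Then the hypertori along which one of these classes has a pole form an arrangement of rank at most $4g$.
This bound is sharp.
\item Let $\chi\colon\pi\to\Bbbk^*$ be a character with $H^1(M;\Bbbk_\chi)\neq0$.
Then the hypertori around which $\chi$ is non-trivial form an arrangement of rank at most $4$.
\end{enumerate}
\end{cor}

\begin{proof}
We prove (1).
The map $H^2(\pi;\Bbbk)\to H^2(M;\Bbbk)$ is injective, so the relation holds in group cohomology.
Hence $(\alpha,\beta)\colon\pi\to\Bbbk^{2g}$ lifts to the Heisenberg group, the central extension of $\Bbbk^{2g}$ by $\Bbbk$ whose commutator is the standard symplectic form.
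By the independence assumption, the images of the meridians span $\Bbbk^{2g}$.
So the support of the lift is exactly the set of poles.
Commuting elements span an isotropic subspace of $\Bbbk^{2g}$, and their centralizer depends only on this subspace.
Thus $c(\Gamma_0)\leq g$, and Theorem~\ref{thm:main} applies.
Equality holds for the product of $g$ copies of the arrangement in Proposition~\ref{prop:sharp}, with $\alpha_i,\beta_i$ the pull-backs by the $i$-th cross-ratio of a basis of $H^1(\PP^1\setminus\{0,1,\infty\};\Bbbk)$.

We prove (2).
A non-zero class gives an affine action of $\pi$ on the line $\Bbbk$, with linear part $\chi$ and with no fixed point.
Let $\Gamma$ be its image.
We may assume that $\chi$ is non-trivial on some meridian, whose image then has a unique fixed point $p$.
A non-trivial element of $Z(\Gamma_0)$ would also have $p$ as its unique fixed point.
Then $p$ would be the only fixed point of the normal subgroup $\Gamma_0$, and $\Gamma$ would fix it.
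So $Z(\Gamma_0)$ is trivial, and the hypertori in question lie in the support.
Centralizers of non-trivial affine maps of the line are abelian, so $c(\Gamma_0)\leq1$.
We conclude by Theorem~\ref{thm:main}.
\end{proof}

\end{document}
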